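\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title{The mass-critical generalized KdV equation on the half-line with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quintic generalized KdV equation is critical in $L^2$. We study it on both half-lines at this regularity. On the right half-line, the defocusing equation is globally well-posed for all initial data in $L^2$ and all Dirichlet data in the scale-invariant space $\dot B^{1/3}_{2,1}$. The solution obeys a global space-time bound and its mass tends to zero. On the left half-line, with homogeneous boundary conditions, every $L^2$ solution is global and scatters to a free Airy wave. For the focusing equation with homogeneous boundary conditions, the same conclusions hold below $\sqrt{3/5}$ times the ground state mass. The proof uses a refined estimate for the boundary operator and the known bounds on the line to show that a minimal counterexample must concentrate at the boundary. It then collapses at the self-similar rate, and a decay estimate excludes this.
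\end{abstract}

\maketitle

\section{Introduction and Results}

We consider real-valued solutions of the following initial-boundary value problem (ibvp) for the quintic generalized Korteweg--de Vries (gKdV) equation:
\begin{subequations}\label{ibvp}
\begin{align}
&\p_tu+\p_x^3u=\mu\,\p_x(u^5), && x>0,\ t>0,\label{gkdv}\\
&u(x,0)=u_0(x), && x>0,\\
&u(0,t)=g(t), && t>0.
\end{align}
\end{subequations}
The equation is defocusing if $\mu=1$ and focusing if $\mu=-1$. It is invariant under the scaling
\[
u^\lambda(x,t)\doteq\lambda^{1/2}u(\lambda x,\lambda^3t),\qquad D_\lambda f(x)\doteq\lambda^{1/2}f(\lambda x),
\]
which preserves the norms of $u_0$ in $L^2$ and of $g$ in $\dot H^{1/3}$. The question we address is whether solutions with large $L^2$ data are global, and how they behave as $t\to\infty$.

When $g=0$, the mass $M(u)=\int u^2dx$ and the energy $E(u)=\int(\frac12u_x^2+\frac\mu6u^6)dx$ of a regular solution satisfy
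\[
\frac{d}{dt}M(u)=-u_x(0,t)^2,\qquad \frac d{dt}E(u)=-\frac12u_{xx}(0,t)^2 .
\]
Neither identity answers the question. The energy of $L^2$ data may be infinite, and, by scaling, a bound on the mass gives no lower bound on the local existence time.

We now introduce the spaces in which we work. For $\Omega\subset\R^2$ let
\[
\|u\|_{S(\Omega)}\doteq\|\one_\Omega u\|_{L^5_xL^{10}_t},\qquad \|F\|_{N(\Omega)}\doteq\|\one_\Omega F\|_{L^1_xL^2_t},
\]
so that $\|u_1\cdots u_5\|_N\le\prod\|u_j\|_S$. For a time interval $I$ we write $S(I)$ and $N(I)$ when $\Omega=\R^+\times I$. The space $Z(I)$ consists of all $u\in C_b(I;L^2(\R^+))\cap S(I)$ with $u_x\in C_b([0,\infty);L^2(I))$, and it has the norm
\[
\|u\|_{Z(I)}\doteq\|u\|_{L^\infty_tL^2_x}+\|u\|_{S(I)}+\|u_x\|_{L^\infty_xL^2_t}.
\]
Its analogue on the line is $Z(\R\times I)$. A \emph{solution} on $I$ is a function that lies in $Z(J)$ for every compact $J\subset I$ and satisfies \eqref{gkdv} in distributions. We call it a \emph{Dirichlet solution} if $u(0,t)=0$. The boundary data are taken in the space $\mathcal B$ of all $g\in\dot H^{1/3}(\R)\subset L^6(\R)$ that vanish for $t<0$ and have finite $\dot B^{1/3}_{2,1}$ norm
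\[
\|g\|_{\mathcal B}\doteq\sum_{k\in\mathbb Z}\|g_k\|_{\dot H^{1/3}},\qquad \widehat g_k(\tau)\doteq\one_{\{2^k\le|\tau|^{1/3}<2^{k+1}\}}\widehat g(\tau),\qquad \widehat g(\tau)=\int e^{-it\tau}g(t)dt .
\]
Finally, the ground state $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ has mass $M(Q)=\sqrt3\pi/2$, and we set
\begin{equation}\label{mstar}
m_*\doteq\begin{cases}\infty,&\mu=1,\\ \sqrt{3/5}\,M(Q)=\dfrac{3\pi}{2\sqrt5},&\mu=-1.\end{cases}
\end{equation}

\begin{theorem}[Global well-posedness and decay on the right half-line]\label{thm-right}
Let $u_0\in L^2(\R^+)$ with $M(u_0)\le m<m_*$. If $\mu=1$, let $g\in\mathcal B$ be arbitrary. If $\mu=-1$, let $g=0$. Then ibvp \eqref{ibvp} has a unique solution on $[0,\infty)$, and
\begin{equation}\label{main-bound}
\|u\|_{Z([0,\infty))}\le C(m,\|g\|_{\mathcal B}),\qquad \lim_{t\to\infty}\|u(t)\|_{L^2(\R^+)}=0 .
\end{equation}
The map $(u_0,g)\mapsto u\in Z([0,\infty))$ is locally Lipschitz. If $g=0$, then $\int_0^\infty u_x(0,t)^2dt=M(u_0)$.
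\end{theorem}

If $g\in H^\sigma_{loc}([0,\infty))$ with $\sigma>1/3$, then $\one_{[0,T]}g\in\mathcal B$ for every $T$. So the defocusing problem is also globally solvable for all such $g$ and all $u_0\in L^2(\R^+)$.

Local solutions of \eqref{ibvp} with data in $L^2\times H^{1/3}$ were constructed by Colliander and Kenig \cite{CK}. Smooth solutions of gKdV equations in a quarter plane were studied earlier by Bona and Luo \cite{BL}. For the low regularity theory of lower powers we refer to \cite{BSZ,H,CT}. As far as we know, global solutions of \eqref{ibvp} at the critical regularity were previously available only for small data.

\head{The left half-line ibvp.} On $x<0$ two boundary conditions are needed, and we consider
\begin{equation}\label{left}
\p_tu+\p_x^3u=\mu\,\p_x(u^5),\quad x<0,\ t>0;\qquad u(x,0)=u_0(x);\qquad u(0,t)=u_x(0,t)=0 .
\end{equation}
Solutions are defined as above, with $\R^-$ in place of $\R^+$. Here the mass is conserved, while the boundary increases the energy.

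\begin{theorem}[Global well-posedness and scattering on the left half-line]\label{thm-left}
Let $u_0\in L^2(\R^-)$ with $M(u_0)\le m<m_*$. Then ibvp \eqref{left} has a unique solution on $[0,\infty)$. It satisfies $\|u\|_{Z(\R^-\times[0,\infty))}\le C(m)$ and depends on $u_0$ in a locally Lipschitz way. Moreover, there is $u_+\in L^2(\R)$ such that the extension of $u$ by zero satisfies
\[
\lim_{t\to\infty}\|u(t)-e^{-t\p_x^3}u_+\|_{L^2(\R)}=0 .
\]
\end{theorem}

The closest earlier result on this problem is that of Cavalcante and Rom\~ao \cite{CR}. For the focusing equation they prove local existence and nonlinear smoothing on both half-lines in $H^s$, $0<s<3/2$, $s\ne1/2$.

\head{The linear problem.} The first step of the proof concerns the forced problem on $I=[a,b]$
\begin{equation}\label{lin}
\p_tw+\p_x^3w=\p_xF\quad\text{in }\R^+\times I,\qquad w(0,t)=0,\qquad w(x,a)=f(x).
\end{equation}
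We extend $f$ and $F$ by zero and write its solution as
\begin{gather}
w=U-B\gamma,\qquad U(t)\doteq e^{-(t-a)\p_x^3}f+\int_a^te^{-(t-s)\p_x^3}\p_xF(s)\,ds,\qquad\gamma\doteq\one_{\{t>a\}}U(0,\cdot),\label{formula}\\
Bg(x,t)\doteq\frac1{2\pi}\int_\R e^{it\tau-(i\tau)^{1/3}x}\,\widehat g(\tau)\,d\tau,\qquad x>0,\label{Bdef}
\end{gather}
with the principal cube root. The splitting into a Cauchy problem and a pure ibvp is the one used in \cite{FHM,HY}. Formula \eqref{Bdef} is the unified transform formula of Fokas \cite{F} for the pure ibvp, and it also follows from the Laplace transform in time, as in \cite{BSZ}. Throughout the paper,
\[
\varphi_R(x)\doteq\frac{x}{R+x},\qquad R>0 .
\]

\begin{theorem}[Linear estimates]\label{thm-lin}
Let $f\in L^2(\R^+)$ and $F\in N(I)$. Formula \eqref{formula} gives the unique solution of \eqref{lin} in $Z(I)$, and, uniformly in $I$,
\begin{equation}\label{lin-est}
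\|w\|_{Z(I)}\lesssim\|f\|_{L^2}+\|F\|_{N(I)} .
\end{equation}
For $\varphi=1$ and for $\varphi=\varphi_R$ we have
\begin{equation}\label{kato-lin}
\Big[\int\varphi w^2dx\Big]_a^b=-\varphi(0)\int_a^bw_x(0,t)^2dt-\int_a^b\!\!\int\big(3\varphi'w_x^2-\varphi'''w^2+2F(\varphi w)_x\big)dx\,dt .
\end{equation}
Existence, uniqueness and \eqref{lin-est} also hold if the condition $w(a)=f$ is replaced by the two conditions $w(b)=f$ and $w_x(0,t)=0$.
\end{theorem}

The second step compares Dirichlet solutions with solutions on the line. For the latter we use the following result. It is due to Dodson \cite{D} for $\mu=1$ and to Zhang, Liu and Li \cite[Theorem 1.5]{ZLL} for $\mu=-1$.

\begin{theoremA}
Let $m<\infty$ if $\mu=1$, and let $m<M(Q)$ if $\mu=-1$. There is $A(m)<\infty$ such that every real $v_0\in L^2(\R)$ with $M(v_0)\le m$ generates a global solution $v\in C(\R;L^2(\R))$ of $\p_tv+\p_x^3v=\mu\p_x(v^5)$ with $\|v\|_{S(\R^2)}\le A(m)$.
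\end{theoremA}

We show that a Dirichlet solution can exceed this bound only by concentrating at the boundary. No spatial translation appears in the statement.

\begin{theorem}[Concentration at the boundary]\label{thm-conc}
Let $m<m_*$. Let $u_n$ be Dirichlet solutions on $I_n=[a_n,b_n]$ with $M(u_n(a_n))\le m$ and $\|u_n\|_{S(I_n)}=A(m)+1$. Then, along a subsequence, there are $t_n\in I_n$ and $\lambda_n>0$ such that $D_{\lambda_n}u_n(t_n)$ has a nonzero weak limit in $L^2(\R^+)$.
\end{theorem}

This theorem and a weighted mass identity reduce Theorems \ref{thm-right} and \ref{thm-left} to the exclusion of a self-similar collapse. That is the third step.

\begin{theorem}[Rigidity]\label{thm-rigid}
Let $0<m<m_*$. There is no Dirichlet solution $u$ on $(-\infty,0)$ with constant mass $m$ such that $\{D_{|t|^{1/3}}u(t):t<0\}$ is precompact in $L^2(\R^+)$.
\end{theorem}

The focusing parts of Theorems \ref{thm-right}, \ref{thm-left} and \ref{thm-conc} rely on the preprint \cite{ZLL}, while the defocusing parts do not. We do not claim that the focusing constant in \eqref{mstar} is optimal. We also do not know whether $\mathcal B$ can be replaced by $\dot H^{1/3}$ for large $g$. The Besov norm is used only to bound the mass.

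The reduction to a minimal counterexample follows the scheme of Kenig and Merle \cite{KM}. It was carried out for gKdV on the line by Killip, Kwon, Shao and Vi\c san \cite{KKSV}. For the Schr\"odinger equation, Killip, Vi\c san and Zhang \cite{KVZ} used the theory on the whole space to treat a domain with boundary. Our reduction needs no profile decomposition, because Theorem \ref{thm-conc} takes its place. Self-similar solutions are excluded through additional regularity in \cite{KKSV,D}. In Section \ref{sec-rigid} we separate fast and slow Airy waves and apply Duhamel's formula from opposite ends of a time interval. This device is used on the line in \cite{ZLL}. Weighted mass identities go back to Kato \cite{K}, and their use in rigidity theorems to Martel and Merle \cite{MM}.

\smallskip\noindent
{\it Organization.} Section \ref{sec-lin} contains the linear estimates, and Section \ref{sec-local} the local theory and two monotonicity formulas. In Section \ref{sec-gwp} we deduce Theorems \ref{thm-right} and \ref{thm-left} from Theorems \ref{thm-conc} and \ref{thm-rigid}. These two are proved in Sections \ref{sec-conc} and \ref{sec-rigid}.

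\section{Linear estimates -- proof of Theorem \ref{thm-lin}}\label{sec-lin}

\subsection{The pure ibvp}
We begin with the boundary operator. Estimate \eqref{refined} is the one that will detect concentration.

\begin{lemma}\label{lem-B}
Let $g\in\dot H^{1/3}(\R)$. Then $Bg$ solves the Airy equation for $x>0$, $Bg(x,\cdot)\to g$ in $\dot H^{1/3}$ as $x\to0$, and
\begin{gather}
\|Bg\|_{Z(\R)}\lesssim\|g\|_{\dot H^{1/3}},\qquad\lim_{|t|\to\infty}\|Bg(t)\|_{L^2(\R^+)}=0,\label{B-est}\\
|Bg(x,t)|\lesssim x^{-1/2}\|g\|_{L^6(-\infty,t)} .\label{causal}
\end{gather}
Furthermore, for every interval $J$,
\begin{equation}\label{refined}
\|Bg\|_{S(J)}^5\lesssim\|g\|_{\dot H^{1/3}}^4\sup_{x>0,\,t\in J}x^{1/2}|Bg(x,t)| .
\end{equation}
\end{lemma}

\head{Proof of Lemma \ref{lem-B}.} We have $\operatorname{Re}(i\tau)^{1/3}=\frac{\sqrt3}2|\tau|^{1/3}$. The equation, the boundary value and the $L^\infty_xL^2_t$ bound for $\p_xBg$ follow from \eqref{Bdef} and Plancherel's theorem. Substituting $\tau=\pm r^3$ gives
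\[
|Bg(x,t)|\lesssim\sum_\pm\int_0^\infty e^{-\sqrt3rx/2}\,r^2|\widehat g(\pm r^3)|\,dr .
\]
As in \cite{FHM}, we use that the Laplace transform is bounded on $L^2(\R^+)$. It shows that the right side has $L^2_x$ norm $\lesssim\|g\|_{\dot H^{1/3}}$. This majorant is independent of $t$. So dominated convergence and the Riemann--Lebesgue lemma give the continuity of $Bg$ in $L^2_x$ and the limit in \eqref{B-est}.

The function $e^{-z^{1/3}}$ is the Laplace transform of a probability density $p$ on $(0,\infty)$, see \cite[XIII.6]{Fe}, and $p$ is bounded because $\widehat p\in L^1$. Hence $Bg(x,t)=\int_0^\infty x^{-3}p(s/x^3)g(t-s)ds$, and H\"older's inequality gives \eqref{causal}.

Let $\Lambda$ be the supremum in \eqref{refined}. By the embedding $\dot H^{3/8}(\R)\subset L^8(\R)$,
\[
\|Bg\|_{S(J)}^5\le\Lambda\int_0^\infty\|Bg(x,\cdot)\|_{L^8}^4\frac{dx}{x^{1/2}}
\lesssim\Lambda\int_0^\infty\Big(\int_\R|\tau|^{\frac1{12}}e^{-\sqrt3|\tau|^{1/3}x}\,|\tau|^{\frac23}|\widehat g|^2d\tau\Big)^2\frac{dx}{x^{1/2}} .
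\]
The norm of $|\tau|^{1/12}e^{-\sqrt3|\tau|^{1/3}x}$ in $L^2(x^{-1/2}dx)$ is independent of $\tau$. So Minkowski's inequality gives \eqref{refined}. The $S$ bound in \eqref{B-est} follows from \eqref{refined} and \eqref{causal}. \done

\subsection{The forced Cauchy problem}
Let $U$ be as in \eqref{formula}, now with any $f\in L^2(\R)$ and $F\in N(\R^2)$. The estimates of Kenig, Ponce and Vega \cite{KPV} (see also \cite[Lemma 2.1]{KKSV}) state that
\begin{equation}\label{kpv}
\|U\|_{Z(\R\times\R)}\lesssim\|f\|_{L^2(\R)}+\|F\|_{N(\R^2)} .
\end{equation}
The continuity of $x\mapsto U_x(x,\cdot)\in L^2$ follows by applying the estimate to $U(\cdot+h)-U$. We need two further facts.

\begin{lemma}\label{lem-trace}
If $F=0$ for $t<a$, then $\|\one_{\{t>a\}}U(0,\cdot)\|_{\dot H^{1/3}}\lesssim\|f\|_{L^2(\R)}+\|F\|_{N(\R^2)}$.
\end{lemma}

\begin{lemma}\label{lem-in}
For $f\in L^2(\R)$ we have $\|e^{-t\p_x^3}f\|_{L^2(\R^\pm)}\to0$ as $t\to\pm\infty$. Also, let $\Omega=\R\times(-\infty,T)$, and let $W\in L^\infty_tL^2_x(\Omega)$ solve $\p_tW+\p_x^3W=\p_xG$ with $G\in N(\Omega)$. Then $W\in Z(\Omega)$ and
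\begin{equation}\label{incoming}
\|W\|_{Z(\Omega)}\lesssim\|G\|_{N(\Omega)}+\lim_{t\to-\infty}\|W(t)\|_{L^2(\R^+)} .
\end{equation}
\end{lemma}

\head{Proof of Lemma \ref{lem-trace}.} For the free wave we substitute $\tau=\xi^3$ in its Fourier representation, and we use that multiplication by $\one_{\{t>a\}}$ is bounded on $\dot H^{1/3}$. Now let $f=0$. By density we may take $F\in C_c^\infty$. For $\operatorname{Re}z>0$, the Laplace transforms in time satisfy
\[
\widetilde U(0,z)=\int K_z(-y)\widetilde F(y,z)\,dy,\qquad K_z(x)=\frac1{2\pi}\int_\R\frac{i\xi\,e^{ix\xi}}{z-i\xi^3}\,d\xi .
\]
The residue theorem gives $|K_z(x)|\le|z|^{-1/3}$. By Minkowski's inequality and Plancherel's theorem, $\|e^{-\varepsilon t}U(0,t)\|_{\dot H^{1/3}}\lesssim\|e^{-\varepsilon t}F\|_N$. We let $\varepsilon\to0$. \done

\head{Proof of Lemma \ref{lem-in}.} If $\widehat f\in C_c^\infty(\R\setminus\{0\})$ and $xt>0$, then $|x+3t\xi^2|\gtrsim|x|+|t|$ on the support of $\widehat f$. Integration by parts and density give the first claim. Next,
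\[
W(t)=e^{-t\p_x^3}W_-+\int_{-\infty}^te^{-(t-s)\p_x^3}\p_xG\,ds
\]
for some $W_-\in L^2(\R)$. By \eqref{kpv} the integral converges, and it tends to zero in $L^2$ as $t\to-\infty$. By the first claim, the limit in \eqref{incoming} equals $\|W_-\|_{L^2(\R)}$. So \eqref{incoming} follows from \eqref{kpv}. \done

\subsection{Proof of the linear estimates (Theorem \ref{thm-lin})}
By \eqref{kpv} and Lemmas \ref{lem-B} and \ref{lem-trace}, formula \eqref{formula} gives a solution that satisfies \eqref{lin-est}. The initial condition holds because $B\gamma(\cdot,a)=0$, by \eqref{causal}. Uniqueness holds in the following larger class.

\begin{lemma}\label{lem-uniq}
Let $w$ solve the Airy equation in $\R^+\times(-\infty,b)$ and vanish for $t<a$. If $w\in L^\infty_tL^2_x$, $w_x\in L^\infty_xL^2_t$ and $w(0,t)=0$, then $w=0$.
\end{lemma}

Indeed, a mollification $w_\varepsilon$ of $w$ in time satisfies $\p_x^3w_\varepsilon=-\p_tw_\varepsilon$. Hence it is smooth in $t$ with values in $H^3(\R^+)$, and it vanishes at $x=0$. Thus $\frac d{dt}\|w_\varepsilon\|_{L^2}^2=-\p_xw_\varepsilon(0,t)^2\le0$, and $w_\varepsilon=0$.

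Next, consider the operator $-\p_x^3$ on $\{w\in H^3(\R^+):w(0)=0\}$. Its adjoint is $\p_x^3$ on $\{w\in H^3(\R^+):w(0)=w'(0)=0\}$. Both are dissipative, so both generate contraction semigroups. Let $f$ and $F$ be test functions supported in $x>0$. The first semigroup gives a solution of \eqref{lin} in $C(I;H^3)\cap C^1(I;L^2)$, which is \eqref{formula} by Lemma \ref{lem-uniq}. For this solution \eqref{kato-lin} follows by integration by parts. The general case follows by density from \eqref{lin-est}, since $\varphi'\in L^1$, $x\varphi'\in L^\infty$ and $\|w(x,\cdot)\|_{L^2_t}\le x\|w_x\|_{L^\infty_xL^2_t}$.

For test functions $f$ and $F$, the second semigroup gives a solution in $C(I;H^3)$ with $w(b)=f$ and $w(0,t)=w_x(0,t)=0$. It also solves \eqref{lin} with initial value $w(a)$. Therefore \eqref{lin-est} and \eqref{kato-lin} with $\varphi=1$ give
\[
\|w\|_{Z}^2\lesssim\|w(a)\|_{L^2}^2+\|F\|_N^2\le\|f\|_{L^2}^2+2\|F\|_N\|w\|_Z+\|F\|_N^2 .
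\]
This is the required estimate, and existence for general data follows by density. Uniqueness follows from \eqref{kato-lin} with $\varphi=1$. \done

\section{Local theory and monotonicity formulas}\label{sec-local}

\subsection{Local theory}
We shall use two elementary inequalities. For intervals $I_j\subset I$ with disjoint interiors,
\begin{equation}\label{elem}
\sum_j\|u\|_{S(I_j)}^{10}\le\|u\|_{S(I)}^{10},\qquad\sup_x\|u(x,\cdot)\|_{L^6(I)}^6\le6\|u\|_{Z(I)}^6 .
\end{equation}
The first is Minkowski's inequality. For the second, $(u^6)_x=6u^5u_x\in L^1_{x,t}$ and $u(t)\in L^2$, so $u^6(x,t)=-\int_x^\infty(u^6)_y\,dy$ for almost every $t$.

\begin{proposition}\label{prop-local}
{\rm(i)} Let $u_0\in L^2(\R^+)$, and let $g\in\dot H^{1/3}$ vanish for $t<0$. Then \eqref{ibvp} has a unique solution on a maximal interval $[0,T^+)$. If $\|u\|_{S([0,T^+))}<\infty$, then $T^+=\infty$ and $u\in Z([0,\infty))$. If $g=0$ and $u_0$ is small, then $\|u\|_{Z([0,\infty))}\lesssim\|u_0\|_{L^2}$. For $g=0$ and $u_0$ in a compact subset of $L^2$, the solutions exist on a common interval and are bounded in $Z$ there.

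{\rm(ii)} For every $K$ there are $\varepsilon_K,C_K>0$ with the following property. Let $I$ have left endpoint $a$, and let $\tilde u\in Z(I)$ satisfy
\[
\p_t\tilde u+\p_x^3\tilde u=\p_x(\mu\tilde u^5+e),\qquad\tilde u(0,t)=0,\qquad\|\tilde u\|_{S(I)}\le K .
\]
If $\varepsilon\doteq\|f-\tilde u(a)\|_{L^2}+\|e\|_{N(I)}\le\varepsilon_K$, then the Dirichlet solution with $u(a)=f$ exists on $I$, and $\|u-\tilde u\|_{Z(I)}\le C_K\varepsilon$.

{\rm(iii)} A family of Dirichlet solutions on a compact interval $I$, all of whose values lie in one compact subset of $L^2$, is precompact in $Z(I)$.
\end{proposition}

\head{Proof of Proposition \ref{prop-local}.} The function $w=u-Bg$ must solve \eqref{lin} with $F=\mu(w+Bg)^5$. We have
\begin{equation}\label{lip}
\|u^5-v^5\|_N\le5(\|u\|_S+\|v\|_S)^4\|u-v\|_S .
\end{equation}
So \eqref{lin-est} gives a contraction in a small ball of $S(I)$ whenever the linear solution is small in $S(I)$. This holds on short intervals, uniformly for data in a compact set. For small data it holds on $[0,\infty)$. If $T^+$ and $\|u\|_{S([0,T^+))}$ are both finite, then $u\in Z([0,T^+])$ by Theorem \ref{thm-lin}, and $u$ can be continued. This proves (i).

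For (ii), we use \eqref{elem} to split $I$ into at most $1+(K/\eta)^{10}$ intervals on which $\|\tilde u\|_S\le\eta$, where $\eta$ is a small absolute constant. On such an interval, with left endpoint $t_j$, the norm $d=\|u-\tilde u\|_Z$ satisfies
\[
d\lesssim\|(u-\tilde u)(t_j)\|_{L^2}+\varepsilon+(\eta+d)^4d .
\]
A continuity argument and induction on $j$ give (ii). In (iii), the family is bounded in $Z(I)$ by (i). So by (ii), every sequence whose initial values converge is Cauchy in $Z(I)$. \done

The same subdivision shows that solutions with bounded $S$ norms depend on $(u_0,g)\in L^2\times\dot H^{1/3}$ in a Lipschitz way.

\begin{lemma}\label{lem-compact}
{\rm(i)} Let $u_n$ be solutions on the half-line, or on the line, that are bounded in $Z$. On every bounded rectangle $\Omega$ in their domain, a subsequence converges in $L^5(\Omega)$ and in $L^4_xL^8_t(\Omega)$.

{\rm(ii)} Let $u_n$ be Dirichlet solutions that are bounded in $Z([0,\infty))$, with $u_n(0)\wto0$ in $L^2$. Then $u_n\to0$ in $L^4_xL^8_t(\Omega)$ for every bounded rectangle $\Omega\subset\R^+\times\R^+$.
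\end{lemma}

\head{Proof of Lemma \ref{lem-compact}.} On $\Omega$, $u_n$ is bounded in $L^2_tH^1_x$ and $\p_tu_n$ is bounded in $L^2_tH^{-2}_x$. By the Aubin--Lions lemma a subsequence converges in $L^2(\Omega)$. Interpolation with the $L^6$ bound \eqref{elem} and with the $S$ bound gives (i). In (ii), let $u$ be a local limit of a subsequence. It satisfies the bounds in the $Z$ norm and $u(0,t)=0$, and its extension by zero to $t<0$ solves \eqref{gkdv}. By Lemma \ref{lem-uniq}, $u$ is the solution of \eqref{lin} with $f=0$ and $F=\mu u^5$. So it is a Dirichlet solution with zero initial value, and $u=0$. \done

\subsection{Monotonicity formulas}
For a Dirichlet solution, \eqref{kato-lin} with $F=\mu u^5$ gives
\begin{align}
M(u(b))-M(u(a))&=-\int_a^bu_x(0,t)^2dt,\label{mass}\\
\Phi_R(u(b))-\Phi_R(u(a))&=-\int_a^b\!\!\int\Big(3\varphi_R'u_x^2-\varphi_R'''u^2+\frac{5\mu}3\varphi_R'u^6\Big)dx\,dt,\label{kato}
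\end{align}
where $\Phi_R(f)\doteq\int_0^\infty\varphi_Rf^2dx$. We also recall the sharp Gagliardo--Nirenberg inequality \cite{W}
\begin{equation}\label{GN}
\int_\R f^6dx\le\frac4{\pi^2}M(f)^2\int_\R f_x^2dx .
\end{equation}
The next lemma is the source of the focusing constant in \eqref{mstar}.

\begin{lemma}\label{lem-mono}
Let $0<m<m_*$. There are $\theta\in(0,\frac18)$ and $c>0$ such that every Dirichlet solution on $[a,b]$ with constant mass $m$ and $\Phi_R(u(a))\le\theta m$ satisfies
\begin{equation}\label{mono}
\frac{b-a}{R^3}+c\int_a^b\!\!\int\varphi_R'u_x^2\,dx\,dt\le\Phi_R(u(a)) .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-energy}
If $u$ is a Dirichlet solution on $[a,b)$ with $u(a)\in H^1_0(\R^+)$ and $M(u(a))<m_*$, then $\sup_{a\le t<b}\|u_x(t)\|_{L^2}<\infty$.
\end{lemma}

\head{Proof of Lemma \ref{lem-mono}.} By scaling we may take $R=1$. Put $q=\varphi_1'=(1+x)^{-2}$. Let $f$ satisfy $f(0)=0$, $M(f)=m$, $\Phi_1(f)\le2\theta m$ and $G\doteq\int qf_x^2dx<\infty$. We claim that, for suitable $\theta$ and $c$,
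\begin{equation}\label{coercive}
\int\Big(3qf_x^2-q''f^2+\frac{5\mu}3qf^6\Big)dx\ge cG+1 .
\end{equation}
Given this, \eqref{kato} shows that $\Phi_1(u(t))$ decreases as long as it is at most $2\theta m$. Hence it stays below $\theta m$, and \eqref{mono} follows.

For $0<\ell\le1$ we have $\int_\ell^\infty f^2\le4\theta m/\ell$. So at least half of the mass lies in $(0,8\theta)$, and Poincar\'e's inequality gives
\begin{equation}\label{Glarge}
G\ge\frac m{512\,\theta^2} .
\end{equation}
Since $\int q''f^2\le6m$, this proves \eqref{coercive} for $\mu=1$ and small $\theta$.

Let $\mu=-1$. We apply \eqref{GN} to $\chi f$, where $\chi$ is a cutoff that equals $1$ on $[0,\ell]$ and vanishes for $x\ge2\ell$. This gives
\[
\int_0^\ell qf^6dx\le\frac{4m^2}{\pi^2}(1+2\ell)^3G+C(\ell,m).
\]
As $q$ decreases and $f(0)=0$, we have $q^{1/2}f^2\le2\int q^{1/2}|ff_x|\le2(mG)^{1/2}$. Hence $\int_\ell^\infty qf^6\le16\theta m^2G/\ell$. So the left side of \eqref{coercive} is at least
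\[
\Big(3-\frac{20m^2}{3\pi^2}(1+2\ell)^3-\frac{80\,\theta m^2}{3\ell}\Big)G-C'(\ell,m).
\]
The condition $m<m_*$ means that $20m^2/(3\pi^2)<3$. We choose first $\ell$ and then $\theta$ small, and we use \eqref{Glarge} to obtain \eqref{coercive}. \done

\head{Proof of Lemma \ref{lem-energy}.} By \eqref{GN}, $E(f)\ge c_m\|f_x\|_{L^2}^2$ for $f\in H^1_0$ with $M(f)\le m<m_*$. We approximate $u(a)$ in $H^1_0$ and use Proposition \ref{prop-local}(ii). It then suffices to show that $E(u(t))$ is nonincreasing when $a=0$ and $u(0)=f\in C_c^\infty(\R^+)$. Fix a compact interval $[0,T]$ in the lifespan.

The function $u-f$ solves the linear Dirichlet problem with zero initial value and right side $\mu\p_x(u^5-f^5)+k$, where $k=\mu(f^5)'-f'''\in L^2$. By Duhamel's formula and \eqref{lin-est}, the term $k$ contributes $O(h)$ in $Z([0,h])$. For small $h$ the other term is absorbed by \eqref{lip}. Thus $\|u(h)-f\|_{L^2}\lesssim h$, and Proposition \ref{prop-local}(ii) gives $\|u(\cdot+h)-u\|_{Z([0,T])}\lesssim h$, where the shift is in time. Hence $u_t\in L^\infty_tL^2_x\cap S([0,T])$. The second bound implies that $u^5\in L^\infty_tL^1_x$.

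Let $H=u_{xx}-\mu u^5$, so that $H_x=-u_t$. On each unit interval $J$, testing $H$ against a bump function gives
\[
\|H\|_{L^\infty(J)}\lesssim\|u_t\|_{L^2}+\|u\|_{L^2}+\|u^5\|_{L^1}.
\]
So $u_{xx}$ is bounded in $L^1(J)$, uniformly in $J$ and $t$, and $u$ is bounded. The equation $u_{xxx}=\mu(u^5)_x-u_t$ now gives first $u\in L^\infty_tH^2_x$ and then $u\in L^\infty_tH^3_x$. Since $u$ is Lipschitz in $L^2$ and $u(0,t)=0$, the function $E(u(t))$ is Lipschitz. For almost every $t$,
\[
\frac d{dt}E(u)=-\int Hu_t\,dx=\int HH_x\,dx=-\frac12H(0,t)^2\le0 .
\]
This proves the lemma. \done

\section{Proof of global well-posedness}\label{sec-gwp}

In this section we assume Theorems \ref{thm-conc} and \ref{thm-rigid}. Let $L(m)$ be the supremum of $\|u\|_{S([a,b])}$ over all Dirichlet solutions on compact intervals with $M(u(a))\le m$. Both main theorems follow from the next result.

\begin{proposition}\label{prop-L}
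We have $L(m)<\infty$ for all $m<m_*$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop-L}}
Let $m_c=\sup\{m:L(m)<\infty\}$. It is positive by the small data theory. Suppose that $m_c<m_*$, fix $m\in(m_c,m_*)$, and put $K=A(m)+1$. For $f\in L^2(\R^+)$, let $\mathcal S(f)\in[0,\infty]$ be the $S$ norm of the maximal Dirichlet solution with initial value $f$. We call $f$ \emph{critical} if $M(f)=m_c$ and $\mathcal S(f)=\infty$.

\begin{lemma}\label{lem-PS}
If $\limsup M(f_n)\le m_c$, $\mathcal S(f_n)\to\infty$ and $f_n\wto f\ne0$, then $f$ is critical and $f_n\to f$ in $L^2$.
\end{lemma}

\head{Proof of Lemma \ref{lem-PS}.} We have $\limsup M(f_n-f)\le m_c-M(f)<m_c$. So for large $n$ the Dirichlet solutions $\rho_n$ with initial values $f_n-f$ are global and bounded in $Z([0,\infty))$. Suppose that $\mathcal S(f)<\infty$, and let $\psi$ be the global solution with initial value $f$. Then $\psi+\rho_n$ has initial value $f_n$, and it solves the equation in Proposition \ref{prop-local}(ii) with an error
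\[
|e_n|\lesssim|\psi||\rho_n|^4+|\psi|^4|\rho_n| .
\]
On the right side we approximate $\psi$ in $S$ by bounded functions with bounded support. Lemma \ref{lem-compact}(ii) then gives $\|e_n\|_N\to0$. By Proposition \ref{prop-local}(ii), $\mathcal S(f_n)$ is bounded for large $n$, a contradiction. Hence $\mathcal S(f)=\infty$, and so $M(f)\ge m_c$. Therefore $M(f)=m_c$ and the convergence is strong. \done

\head{A critical solution exists.} Take Dirichlet solutions $u_n$ with initial mass at most $m_c+1/n$ and $S$ norm at least $n$. We apply Theorem \ref{thm-conc} on the initial intervals where the $S$ norm equals $K$. By \eqref{mass}, the functions $D_{\lambda_n}u_n(t_n)$ satisfy the hypotheses of Lemma \ref{lem-PS}. So critical data exist. Let $u$ be the solution with such data, on its maximal interval $[0,T^+)$. Since $\mathcal S(u(t))=\infty$ and the mass does not increase, every $u(t)$ is critical.

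\head{Its orbit is compact modulo scaling.} Let $\theta$ be given by Lemma \ref{lem-mono} for the mass $m_c$. If $M(f)=m_c$, then $R\mapsto\Phi_R(f)$ decreases strictly from $m_c$ to $0$. So the equation $\Phi_R(f)=\theta m_c$ has a unique solution $R(f)$. It is continuous in $f$, and $R(D_\lambda f)=R(f)/\lambda$. Put $R(t)=R(u(t))$. We claim that
\begin{equation}\label{orbit}
\{D_{R(t)}u(t):0\le t<T^+\}\quad\text{is precompact in }L^2(\R^+).
\end{equation}
It suffices to consider a sequence $t_n\to T^+$. Split $[0,T^+)$ into consecutive intervals $I_1,I_2,\dots$ with $\|u\|_{S(I_k)}=K$, and let $t_n\in I_{k_n+1}$. By Theorem \ref{thm-conc} and Lemma \ref{lem-PS}, along a subsequence there are $s_n\in I_{k_n}$ and $\lambda_n$ such that $D_{\lambda_n}u(s_n)$ converges to a critical $f$. Let $\psi$ be the solution with initial value $f$, and choose $T$ with $\|\psi\|_{S([0,T])}=2K+1$. By Proposition \ref{prop-local}(ii), the solutions $D_{\lambda_n}u(s_n+\lambda_n^3t)$ converge to $\psi$ in $Z([0,T])$. Since $\|u\|_{S([s_n,t_n])}\le2K$, we get $t_n-s_n\le\lambda_n^3T$ for large $n$. So a subsequence of $D_{\lambda_n}u(t_n)$ converges. The continuity of $R(\cdot)$ now gives \eqref{orbit}.

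\head{It collapses at the self-similar rate.} Lemma \ref{lem-mono} gives $T^+-t\le\theta m_cR(t)^3$. In particular $T^+<\infty$. On the other hand, \eqref{orbit} and Proposition \ref{prop-local}(i) give $T^+-t\gtrsim R(t)^3$. Hence the functions $D_{(T^+-t)^{1/3}}u(t)$ lie in a compact set $\mathcal K\subset L^2(\R^+)$.

Now consider $u_n(t)=D_{1/n}u(T^++t/n^3)$ for $-n^3T^+\le t<0$. We have $D_{|t|^{1/3}}u_n(t)\in\mathcal K$. By Proposition \ref{prop-local}(iii), a subsequence converges in $Z(J)$ for every compact $J\subset(-\infty,0)$. The limit $u_\infty$ is a Dirichlet solution with constant mass $m_c$, and $D_{|t|^{1/3}}u_\infty(t)\in\mathcal K$. This contradicts Theorem \ref{thm-rigid}. \done

\subsection{Proof of Theorem \ref{thm-right}}
For $g=0$, global existence and the bound in \eqref{main-bound} follow from Propositions \ref{prop-L} and \ref{prop-local} and from \eqref{lin-est}. So let $\mu=1$ and $g\in\mathcal B$. We write $u=w+z$ with $z=Bg$.

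\head{Bound for the mass.} Fix $T<T^+$ and put
\[
Y\doteq\sup_{t\le T}M(w(t))+\sup_{R>0}\int_0^T\!\!\int\varphi_R'u^6\,dx\,dt .
\]
This is finite by \eqref{elem}, since $\int\varphi_R'=1$. We use \eqref{kato-lin} with $F=u^5$, for $\varphi=1$ and for $\varphi=\varphi_R$. The source term is
\[
-2\int u^5(\varphi w)_xdx=-\frac53\int\varphi'u^6dx+\frac{\varphi(0)}3g^6+2\int u^5(\varphi z)_xdx .
\]
Since $w(0,t)=0$, Hardy's inequality gives $\int(R+x)^{-4}w^2\le\frac49\int(R+x)^{-2}w_x^2$. This means that $\int\varphi_R'''w^2\le\frac83\int\varphi_R'w_x^2$. Therefore
\begin{equation}\label{Y1}
Y\lesssim M(u_0)+\|g\|_{L^6}^6+\sup_R\int_0^T\!\!\int\varphi_R'|u|^5|z|\,dx\,dt+\int_0^T\!\!\int|u|^5|z_x|\,dx\,dt .
\end{equation}
By H\"older's inequality the third term is $\lesssim Y^{5/6}\|g\|_{\dot H^{1/3}}$. For the last term, let $2^j\le x\le2^{j+1}$. Then $\varphi_{2^j}'(x)\ge2^{-j}/9$, and
\[
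\|z_x(x,\cdot)\|_{L^6}\lesssim\|z_x(x,\cdot)\|_{\dot H^{1/3}}\lesssim\sum_k2^ke^{-2^{j+k}/2}\|g_k\|_{\dot H^{1/3}} .
\]
H\"older's inequality on each dyadic interval gives
\[
\int_0^T\!\!\int|u|^5|z_x|\,dx\,dt\lesssim Y^{5/6}\sum_{j,k}2^{j+k}e^{-2^{j+k}/2}\|g_k\|_{\dot H^{1/3}}\lesssim Y^{5/6}\|g\|_{\mathcal B} .
\]
So \eqref{Y1} yields $Y\le m_1\doteq C(m+\|g\|_{\mathcal B}^6)$, with $C$ independent of $T$.

\head{The space-time bound.} By \eqref{B-est} and \eqref{elem}, we can split $[0,T^+)$ into at most $1+(C\|g\|_{\mathcal B}/\eta)^{10}$ intervals on which $\|z\|_S\le\eta\le1$. Let $J$ be a compact initial segment of one of them, and suppose that $\|w\|_{S(J)}\le L(m_1)+1$. On $J$, the function $w$ solves the equation in Proposition \ref{prop-local}(ii) with
\[
e=(w+z)^5-w^5,\qquad\|e\|_{N(J)}\lesssim(L(m_1)+2)^4\eta .
\]
We compare $w$ with the Dirichlet solution that has the same value at the left endpoint of $J$. If $\eta=\eta(m_1)$ is small, we get $\|w\|_{S(J)}\le L(m_1)+\frac12$. By continuity, this bound holds on each whole interval. Summing over the intervals and using Proposition \ref{prop-local}(i) and \eqref{lin-est}, we obtain $T^+=\infty$ and the bound in \eqref{main-bound}. Lipschitz dependence follows from the remark after Proposition \ref{prop-local}.

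\head{Decay.} For either sign of $\mu$ we now have $u^5\in N([0,\infty))$. By \eqref{formula}, $u=U+B(g-\gamma)$ with $\gamma\in\dot H^{1/3}$. By \eqref{kpv}, $e^{t\p_x^3}U(t)$ converges in $L^2(\R)$ as $t\to\infty$. So Lemma \ref{lem-in} and \eqref{B-est} give $\|u(t)\|_{L^2(\R^+)}\to0$. The last assertion of the theorem follows from \eqref{mass}. \done

\subsection{Proof of Theorem \ref{thm-left}}
Put $w(x,t)=u(-x,-t)$. Then $w$ must solve \eqref{gkdv} for $x>0$ and $t<0$, with $w(0,t)=w_x(0,t)=0$ and with its value prescribed at $t=0$. We repeat the proof of Proposition \ref{prop-local}(i), using the last part of Theorem \ref{thm-lin}. This gives a unique local solution, which continues as long as its $S$ norm is finite. On each interval $[a,0]$ it is a Dirichlet solution, and its mass is constant by \eqref{mass}. Hence $\|w\|_{S([a,0])}\le L(m)$. Global existence, the $Z$ bound and Lipschitz dependence follow.

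For scattering, let $V(t)=\mu\int_{-\infty}^te^{-(t-s)\p_x^3}\p_x(\one_{\{x>0\}}w^5)ds$. It tends to zero in $L^2(\R)$ as $t\to-\infty$. For each $a<0$, formula \eqref{formula} can be written as
\[
w(t)=e^{-t\p_x^3}f_a+V(t)-B\gamma_a(t)\quad\text{on }\R^+,\qquad a\le t\le0,
\]
where $f_a$ is bounded in $L^2(\R)$ and $\gamma_a$ is bounded in $\dot H^{1/3}$. We take weak limits $f$ and $\gamma$ along a sequence $a\to-\infty$. The identity then holds with $f$ and $\gamma$ for all $t\le0$. By \eqref{B-est}, $w(t)-e^{-t\p_x^3}f\to0$ in $L^2(\R^+)$ as $t\to-\infty$. By Lemma \ref{lem-in}, $e^{-t\p_x^3}f\to0$ in $L^2(\R^-)$. So we may take $u_+(x)=f(-x)$. \done

\section{Concentration at the boundary -- proof of Theorem \ref{thm-conc}}\label{sec-conc}

Suppose that the theorem fails. Then
\begin{equation}\label{vanish}
D_{\lambda_n}u_n(t_n)\wto0\quad\text{for every choice of }t_n\in I_n\text{ and }\lambda_n>0 .
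\end{equation}
This property is preserved when we pass to a subsequence, and when each $u_n$ is rescaled and translated in time. Let $f_n$ be the extension of $u_n(a_n)$ by zero. Let $v_n$ be the solution on the line with $v_n(a_n)=f_n$, given by Theorem A. By \eqref{lin-est} and \eqref{kpv}, both $u_n$ and $v_n$ are bounded in $Z$. We shall prove that
\begin{equation}\label{close}
\|v_n-u_n\|_{S(\R^+\times I_n)}\to0 .
\end{equation}
This is a contradiction, since $\|u_n\|_{S(I_n)}=A(m)+1$ and $\|v_n\|_{S(\R^2)}\le A(m)$. The main step is the following estimate.

\begin{lemma}\label{lem-key}
Assume \eqref{vanish}. There is $C_1=C_1(m)$ such that, for all intervals $J_n=[a_n,c_n]\subset I_n$,
\[
\limsup_{n\to\infty}\|v_n-u_n\|_{S(\R^+\times J_n)}\le C_1\delta,\qquad\text{where }\ \delta\doteq\limsup_{n\to\infty}\|v_n^5-u_n^5\|_{N(\R^+\times J_n)} .
\]
\end{lemma}

We first deduce \eqref{close}. Choose $\eta>0$ with $5C_1\eta^4<1$. By \eqref{elem}, each $I_n$ splits into a fixed number of consecutive, possibly degenerate, intervals on which $\|u_n\|_S+\|v_n\|_S\le\eta$. Let $J_n^j$ be the union of the first $j$ of them, and let $d_j=\limsup\|v_n-u_n\|_{S(\R^+\times J_n^j)}$, with $d_0=0$. If $d_{j-1}=0$, then \eqref{lip} gives $\delta\le5\eta^4d_j$ for the intervals $J_n^j$. By the lemma, $d_j\le5C_1\eta^4d_j$, and so $d_j=0$. Induction gives \eqref{close}.

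\head{Proof of Lemma \ref{lem-key}.} The left side is at most $2A(m)+1$. So we may assume that $\delta$ is less than a small absolute constant.

\head{Reduction to a pointwise bound.} Let $V_n$ solve the linear Cauchy problem
\[
\p_tV_n+\p_x^3V_n=\mu\,\p_x\big[\one_{J_n}(t)\big(\one_{\{x>0\}}u_n^5+\one_{\{x<0\}}v_n^5\big)\big],\qquad V_n(a_n)=f_n,
\]
and let $\gamma_n=\one_{\{t>a_n\}}V_n(0,\cdot)$. By \eqref{kpv} and Lemma \ref{lem-trace},
\begin{equation}\label{vV}
\limsup\|v_n-V_n\|_{Z(\R\times J_n)}\lesssim\delta,\qquad\|\gamma_n\|_{\dot H^{1/3}}\le C(m).
\end{equation}
On $\R^+\times J_n$, the functions $V_n-B\gamma_n$ and $u_n$ solve the same problem \eqref{lin}. Hence
\begin{equation}\label{Vu}
V_n-u_n=B\gamma_n\quad\text{on }\R^+\times J_n .
\end{equation}
By \eqref{vV}, \eqref{Vu} and \eqref{refined}, the lemma follows from
\begin{equation}\label{pointwise}
\limsup_{n\to\infty}\ \sup_{x>0,\,t\in J_n}x^{1/2}|B\gamma_n(x,t)|\lesssim\delta^5 .
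\end{equation}

\head{Passage to the limit.} We choose a subsequence, and points $(x_n,t_n)$, along which the upper limit in \eqref{pointwise} is attained. After rescaling and translating in time, we may assume that $(x_n,t_n)=(1,0)$, so that $a_n\le0\le c_n$. We extend $u_n$, $v_n$ and $V_n$ by zero to $t<a_n$, and from now on we consider only $t<0$. By \eqref{causal}, identity \eqref{Vu} holds for all $t<0$. Along a further subsequence, $a_n\to a\in[-\infty,0]$, $\gamma_n\wto\gamma$ in $\dot H^{1/3}$, and $v_n$, $V_n$ have weak-$*$ limits $v$, $V$ in $L^\infty_tL^2_x$. By \eqref{vanish}, the weak-$*$ limit of $u_n$ is zero. Also $B\gamma_n\to B\gamma$ pointwise. Thus \eqref{vV} and \eqref{Vu} give
\begin{equation}\label{limits}
V=B\gamma\quad\text{for }x>0,\ t<0,\qquad\qquad\|v-V\|_{L^\infty_tL^2_x}\lesssim\delta .
\end{equation}

By Lemma \ref{lem-compact}(i), we may assume that $v_n\to v$ and $\one_{\{x>0\}}u_n\to0$ in $L^5_{loc}(\R\times(-\infty,0))$. If $a$ is finite, we use here that a thin strip around $t=a$ contributes little, by the $L^6$ bound \eqref{elem}. The extension by zero adds the term $f_n(x)\delta_{a_n}(t)$ to the equations of $v_n$ and $V_n$. By \eqref{vanish} this term tends to zero in distributions. Therefore, on $\R\times(-\infty,0)$,
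\begin{equation}\label{limit-eq}
\p_tv+\p_x^3v=\mu\,\p_x(v^5),\qquad\p_tV+\p_x^3V=\mu\,\p_x(\one_{\{x<0\}}v^5),
\end{equation}
and $\|v\|_S\le A(m)$ by Fatou's lemma.

\head{Proof of estimate \eqref{pointwise}.} By \eqref{limits} and \eqref{B-est},
\[
\lim_{t\to-\infty}\|V(t)\|_{L^2(\R^+)}=0,\qquad\lim_{t\to-\infty}\|v(t)\|_{L^2(\R^+)}\lesssim\delta .
\]
We apply \eqref{incoming} to the first equation in \eqref{limit-eq}. It shows that $y(T)=\|v\|_{S(\R\times(-\infty,T))}$ satisfies $y\lesssim\delta+y^5$ for $T\le0$. The function $y$ is continuous and tends to zero as $T\to-\infty$. Since $\delta$ is small, $y(0)\lesssim\delta$. Applying \eqref{incoming} to the second equation, we get $\|V\|_{Z(\R\times(-\infty,0))}\lesssim\delta^5$. By \eqref{elem} and \eqref{limits}, $\|B\gamma(x,\cdot)\|_{L^6(-\infty,0)}\lesssim\delta^5$ for every $x>0$. Letting $x\to0$ gives $\|\gamma\|_{L^6(-\infty,0)}\lesssim\delta^5$. Finally, by \eqref{causal},
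\[
\lim_{n\to\infty}|B\gamma_n(1,0)|=|B\gamma(1,0)|\lesssim\delta^5 .
\]
This proves \eqref{pointwise}, and with it Lemma \ref{lem-key} and Theorem \ref{thm-conc}. \done

\section{Exclusion of self-similar collapse -- proof of Theorem \ref{thm-rigid}}\label{sec-rigid}

Suppose that $u$ is a solution as in Theorem \ref{thm-rigid}. In this section constants may depend on $u$. Let $\mathcal U=\{u^\lambda:\lambda>0\}$. By Proposition \ref{prop-local}(iii), $\mathcal U$ is precompact in $Z([-2,-1])$. Hence
\begin{equation}\label{dyadic}
\|w\|_{S([-2\tau,-\tau])}\le C\qquad\text{for all }w\in\mathcal U\text{ and }\tau>0,
\end{equation}
and
\begin{equation}\label{sigma}
\sigma(R)\doteq\sup_{w\in\mathcal U}\Big(\|w\|_{S((R,\infty)\times[-2,-1])}+\|w(-1)\|_{L^2(R,\infty)}\Big)\to0\qquad\text{as }R\to\infty .
\end{equation}
We shall improve this qualitative decay to a rate.

\begin{proposition}\label{prop-decay}
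We have $\|u(-1)\|_{L^2(X,\infty)}\lesssim X^{-1}$ for $X\ge1$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm-rigid}}
By Proposition \ref{prop-decay}, $C_2\doteq\int x\,u(x,-1)^2dx$ is finite. Since $\Phi_R(u(-1))\le C_2/R$, Lemma \ref{lem-mono} applies for large $R$ and gives
\[
c\int_{-1}^0\!\int\frac{R^2}{(R+x)^2}\,u_x^2\,dx\,dt\le C_2 .
\]
Letting $R\to\infty$, we find $t_0\in(-1,0)$ with $u(t_0)\in H^1_0(\R^+)$. By Lemma \ref{lem-energy}, $\|u_x(t)\|_{L^2}$ is bounded on $[t_0,0)$. So for every $R$, Poincar\'e's inequality on $(0,R|t|^{1/3})$ gives
\[
m^{1/2}=\|u(t)\|_{L^2}\le CR|t|^{1/3}+\sigma(R).
\]
We let $t\to0$ and then $R\to\infty$. This gives $m=0$, a contradiction. \done

\subsection{Proof of Proposition \ref{prop-decay}}
For $\kappa,X>0$ we define the regions
\[
\Gamma(\kappa,X)\doteq\{(x,t):t<0,\ x>\max(X,\kappa^2|t|)\},\qquad\Gamma_X\doteq\Gamma(1,X),\qquad\Gamma_X'\doteq\Gamma(\tfrac12,\tfrac X4).
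\]
Thus $\Gamma_X'=\{x>\frac14\max(X,|t|)\}$. We write $\Gamma(t)$ for the slice of a region at time $t$, and $\Gamma[a,b]$ for its part with $a\le t\le b$. The next lemma controls the solution in $\Gamma_X$ by the solution in $\Gamma_X'$, up to a small error. We prove it at the end of the section.

\begin{lemma}\label{lem-cone}
For $w\in\mathcal U$, $X\ge8$ and $a<b<0$ we have
\begin{multline}\label{cone}
\|w\|_{S(\Gamma_X[a,b])}+\sup_{a\le t\le b}\|w(t)\|_{L^2(\Gamma_X(t))}\\
\le C_0\Big(\|w(a)\|_{L^2(\Gamma_X'(a))}+\|w(b)\|_{L^2(\Gamma_X'(b))}+\|w\|_{S(\Gamma_X'[a,b])}^5+X^{-1}\Big).
\end{multline}
\end{lemma}

\head{Smallness in the whole region.} The region $\Gamma_X$ meets infinitely many dyadic time intervals, so we do not yet know that $\|w\|_{S(\Gamma_X)}$ is finite. For $n=0,1,2,\dots$ put
\[
\Sigma_n(X)\doteq\sup\big\{\|w\|_{S(\Gamma_X[2^nb,\,b])}:w\in\mathcal U,\ b<0\big\},\qquad\sigma_X\doteq\sigma(X^{2/3}/8).
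\]
The norm of $w$ on $\Gamma(\kappa,X)$ equals the norm of $w^{1/\kappa}$ on $\Gamma_{\kappa X}$. So $\Sigma_n(\kappa X)$ bounds the norms on $\Gamma(\kappa,X)[2^nb,b]$. We claim that, for $X\ge8$,
\begin{align}
\Sigma_0(X)=0,\qquad\Sigma_{n+1}(X)&\le\Sigma_n(X)+\sigma_X,\label{S1}\\
\Sigma_n(X)&\le C_0\big(2\sigma_X+\Sigma_n(X/8)^5+X^{-1}\big),\label{S2}\\
\Sigma_n(X/8)&\le2\Sigma_n(X)+9\sigma_X .\label{S3}
\end{align}
On $\Gamma_X'\supset\Gamma_X$ we have $x>\frac14X^{2/3}|t|^{1/3}$. So \eqref{S1} follows from \eqref{sigma} by scaling, and \eqref{S2} follows from \eqref{cone}. For \eqref{S3} we use the inclusion
\[
\Gamma_{X/8}\subset\Gamma_X\ \cup\ \Gamma(8,X/8)\ \cup\ \{x>X/8,\ 2^{-9}X\le|t|\le X\},
\]
in which the first two sets cover the points with $|t|>X$ and $|t|<2^{-9}X$. The third set consists of nine dyadic time intervals, and $x>\frac18X^{2/3}|t|^{1/3}$ on it.

Fix $\varepsilon>0$ with $C_0(3\varepsilon)^5\le\varepsilon/2$. Then also $C_0\varepsilon^4\le1/16$. Choose $X_0\ge8$ such that $11\sigma_X\le\varepsilon$ and $C_0(2\sigma_X+X^{-1})\le\varepsilon/2$ for $X\ge X_0$. Let $X\ge X_0$, and suppose that $\Sigma_n(X)\le\varepsilon$. By \eqref{S3} and \eqref{S1}, $\Sigma_{n+1}(X/8)\le2\varepsilon+11\sigma_X\le3\varepsilon$. Then \eqref{S2} gives $\Sigma_{n+1}(X)\le\varepsilon$. By induction and monotone convergence,
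\begin{equation}\label{small}
\Sigma(X)\doteq\sup_{w\in\mathcal U}\|w\|_{S(\Gamma_X)}\le\varepsilon\qquad\text{for }X\ge X_0 .
\end{equation}

\head{The rate of decay.} The infimum of $x/|t|^{1/3}$ over $\Gamma_X'(t)$ tends to infinity both as $t\to-\infty$ and as $t\to0$. So by \eqref{sigma}, the first two terms on the right side of \eqref{cone} tend to zero as $a\to-\infty$ and $b\to0$. For $X\ge8X_0$, estimates \eqref{cone} and \eqref{small} therefore give
\begin{equation}\label{iterate}
\max\big\{\Sigma(X),\ \|u(-1)\|_{L^2(X,\infty)}\big\}\le\frac1{16}\Sigma(X/8)+\frac{C_0}X .
\end{equation}
The function $h(X)=X\Sigma(X)$ is bounded on $[X_0,8X_0]$, and it satisfies $h(X)\le\frac12h(X/8)+C_0$ for $X\ge8X_0$. Hence it is bounded on $[X_0,\infty)$, and \eqref{iterate} proves the proposition. \done

\subsection{Proof of Lemma \ref{lem-cone}}
Let $\chi$ be smooth, with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. Since $X\ge8$, we have $\chi=1$ on $\Gamma_X'$. The function $v=\chi w$ solves, on the whole line,
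\begin{equation}\label{veq}
\p_tv+\p_x^3v=\mu\,\p_x\big(\one_{\Gamma_X'}w^5\big)+G_0+\p_xG_1+\p_x^2G_2,
\end{equation}
where
\[
G_0=\chi'''w-\mu\chi'w^5,\qquad G_1=\mu(\chi-\one_{\Gamma_X'})w^5-3\chi''w,\qquad G_2=3\chi'w .
\]
The functions $G_j$ vanish on $\Gamma_X'$. By \eqref{dyadic}, $\int_{-2\tau}^{-\tau}\int|w|^5dy\,ds\lesssim\tau^{1/2}$. Together with the mass bound, this gives
\begin{equation}\label{Gbound}
\int_{-\infty}^0\int\frac{|G_j(y,s)|}{(1+|s|)^2}\,dy\,ds\le C,\qquad j=0,1,2,
\end{equation}
uniformly in $w$ and $X$.

Let $P$ be the Fourier multiplier with a smooth symbol $\beta(\xi)$ that equals $1$ for $|\xi|\le\frac13$ and vanishes for $|\xi|\ge\frac25$. For $t\in[a,b]$, we express the fast waves $(1-P)v(t)$ by Duhamel's formula from time $a$, and the slow waves $Pv(t)$ by Duhamel's formula from time $b$. We split $v(a)$ and $v(b)$ into their parts inside and outside $\Gamma_X'$.

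\head{Contributions from inside $\Gamma_X'$.} The operator $P$ is a convolution in $x$ with an integrable function, so it is bounded on $S$ and on $L^2$. By \eqref{kpv}, the inside parts of $v(a)$ and $v(b)$ and the first source in \eqref{veq} are therefore controlled by the first three terms on the right side of \eqref{cone}.

\head{Contributions from outside $\Gamma_X'$.} Let $(x,t)\in\Gamma_X$, and let $(y,s)\notin\Gamma_X'$ with $s<0$. The kernels that occur are, for $j=0,1,2$,
\[
K_j^+=\int(i\xi)^j(1-\beta)e^{i\Theta}d\xi\quad(s\le t),\qquad K_j^-=\int(i\xi)^j\beta\,e^{i\Theta}d\xi\quad(s\ge t),
\]
with the phase $\Theta=(x-y)\xi+(t-s)\xi^3$. We claim that
\begin{equation}\label{kernel}
|K_j^\pm|\lesssim(x+|s|)^{-4}.
\end{equation}

For $K_j^+$, put $r=t-s\ge0$. Since $X<x$ and $|s|=|t|+r<x+r$, we have $y\le(x+r)/4$. On the support of $1-\beta$ we have $9\xi^2\ge1$, and so
\[
\Theta'=x-y+3r\xi^2\ge\tfrac34(x+r\xi^2),\qquad|\Theta''|\lesssim\Theta'/|\xi|,\qquad|\Theta'''|\lesssim\Theta'/\xi^2 .
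\]
Four integrations by parts in the oscillatory integral give $|K_j^+|\lesssim(x+r)^{-4}\int_{|\xi|\ge1/3}|\xi|^{j-4}d\xi$. Since $x+r\ge\max(x,|s|)$, this is \eqref{kernel}.

For $K_j^-$ we have $|s|\le|t|<x$, and so $y\le x/4$ and $s-t<x$. On the support of $\beta$ we have $3\xi^2\le\frac12$. Hence $\Theta'\ge x/4$ and $|\Theta''|+|\Theta'''|\lesssim x$. Again four integrations by parts give \eqref{kernel}.

By \eqref{kernel} and \eqref{Gbound}, the sources $\p_x^jG_j$ contribute at most $Cx^{-2}$ to $|v(x,t)|$ on $\Gamma_X[a,b]$. For $s=a$ and $s=b$, the outside part of $v(s)$ has $L^1$ norm $\lesssim(x+|s|)^{1/2}$, so it also contributes at most $Cx^{-2}$. Finally,
\[
\|x^{-2}\|_{S(\Gamma_X)}+\|x^{-2}\|_{L^2(X,\infty)}\lesssim X^{-1}.
\]
Since $v=w$ on $\Gamma_X$, this proves \eqref{cone}. \done

\end{document}
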